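\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cy}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\spa}{\operatorname{space}}
\newcommand{\lm}{{\vdash}}
\newcommand{\rk}{{\dashv}}

\begin{document}

\title{Space functions of groups via HNN extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

A derivation of an equality $w=1$ from the defining relations of a group can be measured by the number of its steps or by the memory it occupies. The first measure leads to the Dehn function, and the second to the space function. Olshanskii \cite{O} proved that space functions capture the space complexity of the word problem, provided one is allowed to enlarge the group. We give a short proof of his theorem.

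Fix a finite presentation of a group $G$. We write $\|w\|$ for the length of a word $w$, and $\equiv$ for letter-by-letter equality. A \emph{rewriting} is a sequence of finite tuples of words in which every step does one of the following to one word of the tuple:
\begin{itemize}
\item inserts or deletes a subword $xx^{-1}$, where $x$ is a letter;
\item inserts or deletes a defining relator or its inverse;
\item shifts the word cyclically;
\item cuts the word into two words;
\item discards the word, if it is empty.
\end{itemize}
The \emph{space} of a rewriting is the largest total length of one of its tuples. For $w=1$ in $G$, let $\spa(w)$ be the least space of a rewriting that takes $(w)$ to the empty tuple. The \emph{space function} $S_G(n)$ is the maximum of $\spa(w)$ over such words with $\|w\|\le n$. This is the fragmenting free filling length of Bridson and Riley \cite{BR}.

For non-decreasing functions, $f\preceq g$ means that $f(n)\le Cg(Cn)+Cn$ for some integer $C$ and all $n\ge 1$. We call $f$ and $g$ \emph{equivalent} if $f\preceq g\preceq f$. Up to equivalence, $S_G$ is independent of the finite presentation \cite{BR}. The space function of a deterministic Turing machine ($DTM$) assigns to $n$ the largest number of tape squares used on an accepted input of length at most $n$.

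\begin{theorem}[{\cite[Theorem 1.2]{O}}]\label{main}
If a $DTM$ with space function $f$ solves the word problem in a finitely generated group $H$, then $H$ embeds in a finitely presented group whose space function is equivalent to $f$.
\end{theorem}

No constructibility or superadditivity of $f$ is assumed, and the theorem asserts a lower bound as well as an upper one. The two bounds will come from separate parts of our machine, so it takes no extra work to prove the following form of the statement.

\begin{theorem}\label{general}
Let $f$ be the space function of an arbitrary $DTM$. Suppose that the word problem in a finitely generated group $H$ is solved by a $DTM$ with space function $\preceq f$. Then $H$ embeds in a finitely presented group $G$ with $S_G$ equivalent to $f$.
\end{theorem}

In this form the hypothesis does not depend on the generating set of $H$. It also covers the convention that counts rejected inputs in $f$, since the first machine may accept whenever the second one halts. Two more results of \cite{O} follow at once.

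\begin{cy}\label{pspace}
The word problem of a finitely generated group is in $PSPACE$ if and only if the group embeds in a finitely presented group with polynomially bounded space function.
\end{cy}

\begin{cy}\label{realiz}
Up to equivalence, the space function of any $DTM$ is realized by a finitely presented group.
\end{cy}

The proof in \cite{O} converts a Turing machine into an $S$-machine, composes it with an adding machine, and studies van Kampen diagrams with many hubs by means of a modified metric and surgery on sectors. The $S$-machines of \cite{SBR} also underlie the embedding theorems for time complexity in \cite{BORS,W}. The proof below uses neither $S$-machines nor diagrams. The group $G$ is built by direct products and three rounds of HNN extensions, and a single lemma (Lemma \ref{hnn}) estimates the space function in every round. The only group-theoretic result we quote is Britton's lemma.

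Most of the ingredients are classical. Configurations are encoded by pairs of integers, and commands by stable letters, as in the modular machines of Aanderaa and Cohen \cite{AC}. Stable letters that centralize a set of commands go back to Boone and Britton (see \cite[Ch.~12]{Rot}). The embedding is an instance of Higman's rope trick \cite{Hig}, \cite[Lemma IV.7.6]{LS}. From \cite{O} we take the ideas of padding the tape before a computation starts and of slowing the machine down exponentially to get the lower bound. From \cite{BR} we take the use of binary abbreviations to move a short loop along a very long computation, and the exponential bound for time in terms of space. Central extensions are a known source of lower bounds for Dehn functions; see \cite{BMS}.

What has to be added is control of lengths in the rope trick. The trick requires a homomorphism $\phi$ from a subgroup $L$ of a finitely presented group $K$ to $H$, and our $L$ can be very distorted in $K$. We generate $L$ by two free subgroups, one of which is conjugated by a product $kt$ of \emph{two} stable letters. In a shortest word for an element of $L$, the subword between $k$ and $t$ then has to spell out a configuration of the machine. This forces the length of $\phi(l)$ to be linear in the length of $l$ in $K$ (Lemma \ref{factor}).

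Throughout, $|g|$ is the word length of a group element, with the group as a subscript when needed. The constants $C$ and those implied by $O(\cdot)$ depend only on the machines and presentations involved.

\section{Machines}

\subsection{Definitions}

Fix finite sets of tape letters and states, and two end markers. A \emph{configuration} is a word $c\equiv\lm\,uqv\,\rk$, where $q$ is a state and $u,v$ are words in tape letters. Its \emph{size} is $|c|=\|u\|+\|v\|$. A \emph{command} is a substitution $UqV\to U'q'V'$, where $q,q'$ are states, which neither creates nor deletes end markers. A command $\theta$ acts on configurations as a partial injection $c\mapsto c\circ\theta$, and the reverse substitution $\theta^{-1}$ acts as its inverse.

A finite set $\Theta$ of commands defines a graph with an edge from $c$ to $c\circ\theta$ whenever $\theta\in\Theta$ applies to $c$. Paths may traverse edges in either direction. The \emph{history} of a path is the word over $\Theta^{\pm1}$ read along it, and its \emph{space} is the largest size of its vertices.

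Let $H$ and $f$ be as in Theorem \ref{general}, and let $A$ be a finite generating set of $H$. Let $M_1$ be the machine for the word problem, with input alphabet $A_1=A^{\pm1}$. Let $M_2$ be the machine with space function $f$, with input alphabet $A_2$. Take a new letter $*$. If $M_i$ accepts $u$ in space $\spa_i(u)$, let $u^\#$ be the shortest word $u{*}\cdots{*}$ of length at least $\spa_i(u)$; the index $i$ will be clear from the context. Define $\bar f(n)$ as the largest of $n+1$ and the numbers $\|u^\#\|$, where $\|u\|\le n$ and $i=1,2$. Then $\bar f\preceq f$.

For $i=1,2$, the words $u^\#$ are recognized by a deterministic linear bounded automaton $T_i$. We choose it with the following properties.
\begin{itemize}
\item[(T1)] The commands preserve size. At most one command applies to any configuration, and none applies in the accept state $e$.
\item[(T2)] The tape has several tracks, and no command changes the first one. The letters of $A_i\cup\{*\}$ are written on the first track, with the other tracks blank.
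\item[(T3)] The start state $\ell_i$ occurs only in the rewinding commands $x\ell_i\to\ell_ix$, where $x\in A_i\cup\{*\}$, and $\lm\,\ell_i\to\lm\,q_i$, where $q_i\ne\ell_i$.
\item[(T4)] $T_i$ halts on every \emph{input} $\lm\,v\ell_i\,\rk$, where $v$ is a word over $A_i\cup\{*\}$. It halts in state $e$ exactly when $v$ has the form $u^\#$, and in this case it makes at least $2^{\|v\|}$ steps.
\end{itemize}
This is routine. After rewinding, $T_i$ simulates $M_i$ on the spare tracks and records the space used. It rejects if it runs out of room or if a step counter reveals a loop. Before accepting, it checks the number of stars and runs through a binary counter of length $\|v\|$.

We give $T_1$ and $T_2$ the same tape alphabet and no common state other than $e$. From now on, a configuration with state $\ell_i$ is required to have only letters of $A_i\cup\{*\}$ to the left of the state. By (T3), the commands and their inverses respect this requirement.

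\subsection{The graph of computations}

Let $\Theta$ consist of the commands of $T_1$ and $T_2$, together with
\begin{itemize}
\item the \emph{loading} commands $\ell_1\rk\to x\ell_1\rk$ for $x\in A_1\cup\{*\}$, and $\ell_2\rk\to{*}\ell_2\rk$;
\item the \emph{erasing} commands $ye\to e$ and $ey\to e$ for all tape letters $y$.
\end{itemize}
Loading commands join inputs to inputs. Note that only stars can be loaded into $T_2$.

Put $\psi(\theta)\equiv x$ if $\theta$ loads a letter $x\in A_1$, and let $\psi(\theta)$ be empty otherwise. Put $\chi(\theta)=1$ for the commands of $T_2$, and $\chi(\theta)=0$ otherwise. Extend $\psi$ multiplicatively and $\chi$ additively to words over $\Theta^{\pm1}$. A path with history $\tau$ has \emph{label} $\psi(\tau)$, a word over $A^{\pm1}$, and \emph{weight} $\chi(\tau)\in\Z$.

Let $\C$ be the connected component of the configuration $o\equiv\lm\,\ell_1\rk$ in the graph defined by $\Theta$.

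\begin{lemma}\label{graph}
\begin{enumerate}
\item[(1)] Every closed path in $\C$ has weight $0$, and its label is trivial in $H$.
\item[(2)] Every vertex $c$ of $\C$ is reached from $o$ by a path of space at most $\bar f(|c|)$ whose label has length at most $|c|$.
\item[(3)] Every word $u$ that is trivial in $H$ labels a closed path at $o$ of space at most $\bar f(\|u\|)$.
\item[(4)] If $M_2$ accepts $u$, then $\lm\,u\ell_2\rk$ is reached from $o$ by a path whose label is empty and whose weight has absolute value at least $2^{\spa_2(u)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a configuration \emph{final} if its state is $e$. Call a connected component of the graph of $T_i$ alone a \emph{$T_i$-piece}. Edges outside a piece touch it only at inputs and final configurations. Hence every piece in $\C$ contains such a vertex, and therefore contains a halting configuration. By determinism, the piece is a tree in which every run leads to that configuration. So it has at most one final vertex, and by (T2) at most one input. It has both exactly when the input word has the form $u^\#$.

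Loading edges arrange the input words of $T_2$ into rays $v,\,v{*},\,v{*}{*},\dots$, where $v$ does not end with $*$. A ray together with the pieces of its vertices is a tree. This tree has a final vertex only if $M_2$ accepts $v$, and then only one, namely the end of the run on $v^\#$. If the ray lies in $\C$, the tree must have such a vertex, since otherwise it could not be connected to $o$.

(1) We have seen that each edge of $T_2$ in $\C$ lies in a tree that meets the rest of $\C$ in a single vertex. A closed path crosses such an edge equally often in both directions, so its weight is $0$.

Define a function from the vertices of $\C$ to $H$ as follows. On a $T_1$-piece with input word $v$, it is the element represented by $v$ with the stars deleted. Elsewhere it is $1$. This function equals $1$ on all final vertices, because $M_1$ accepts only trivial words. Hence crossing any edge multiplies it on the right by the label of that edge. It follows that closed paths have trivial labels.

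(2) First let $c$ be final. Starting at $o$, load the padded empty word, run $T_1$, erase the tape, and write $c$ by inverse erasing commands. This \emph{standard path} has empty label, weight $0$, and space at most $\max(|c|,\bar f(0))$.

An input of $T_1$ is reached by loading it. An input $u{*}\cdots{*}$ of $T_2$ lying in $\C$, where $M_2$ accepts $u$, is reached as follows. Take the standard path to the end of the run on $u^\#$, follow this run backwards, and then move along the ray. Any other vertex is joined within its piece to an input or to a final vertex, by a path with empty label and constant size. The stated bounds hold in each case.

(3) Load $u^\#$, run $T_1$, and return to $o$ along the standard path.

(4) The path constructed in (2) has these properties by (T4).
\end{proof}

\section{Groups}

We use multiple HNN extensions. A \emph{pinch} is a subword $s^{-1}Us$ or $sUs^{-1}$, where $s$ is a stable letter and $U$ represents an element of the associated subgroup on which the indicated conjugation is defined. Britton's lemma \cite[Section IV.2]{LS} says that the base group embeds, and that a word which contains stable letters and represents an element of the base group has a pinch. Consequently, two pinch-free words for the same element have the same sequence of stable letters, and no word for that element has fewer stable letters.

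\subsection{Encoding of configurations}

Number the tape letters, states and markers by $1,\dots,m-1$, and let $\nu(w)$ be the integer whose expansion in base $m$ is the word $w$. For $c\equiv\lm\,uqv\,\rk$, let $w_1(c)$ be $\lm\,uq$, and let $w_2(c)$ be $v\,\rk$ read backwards. Put
$$N_j(c)=\nu(w_j(c))-\nu(w_j(o))\qquad(j=1,2).$$
These two integers determine $c$.

A command replaces a fixed suffix of each $w_j(c)$ by another fixed word. Since no digit is zero, $w$ ends with $U$ if and only if $m^{\|U\|}$ divides $\nu(w)-\nu(U)$. So for each $\theta\in\Theta$ and $j=1,2$ there are integers $p_{\theta j},p'_{\theta j}$ and positive integers $d_{\theta j},d'_{\theta j}$ with the following properties:
\begin{itemize}
\item $\theta$ applies to $c$ if and only if $N_j(c)\in p_{\theta j}+d_{\theta j}\Z$ for both $j$;
\item $\theta^{-1}$ applies to $c$ if and only if $N_j(c)\in p'_{\theta j}+d'_{\theta j}\Z$ for both $j$;
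\item $\theta$ changes $N_j=p_{\theta j}+d_{\theta j}z$ to $p'_{\theta j}+d'_{\theta j}z$.
\end{itemize}
Define two HNN extensions of an infinite cyclic group and their direct product:
$$\Gamma_j=\langle\, a,\ b,\ r_\theta\ (\theta\in\Theta)\mid b^{-1}ab=a^2,\ \ r_\theta^{-1}a^{d_{\theta j}}r_\theta=a^{d'_{\theta j}}\,\rangle,\qquad \Gamma=\Gamma_1\times\Gamma_2 .$$

The letter $b$ serves only to abbreviate powers of $a$. Let $[0]$ be the empty word. For positive integers define recursively
$$[2N+\epsilon]\equiv b^{-1}[N]\,b\,a^{\epsilon}\qquad(\epsilon=0,1),$$
and obtain $[-N]$ from $[N]$ by replacing $a$ with $a^{-1}$. The word $[N]$ represents $a^N$. Its length is between $2n$ and $3n$ if $|N|$ has $n$ binary digits.

The group $\Gamma_j$ acts on $\mathbb Q$ on the right: $a$ adds $1$, $b$ multiplies by $2$, and $r_\theta$ multiplies by $d'_{\theta j}/d_{\theta j}$. A word of length $n$ moves $0$ by at most $C^n$. Therefore
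\begin{equation}\label{binary}
\|[N]\|=O(|a^N|_{\Gamma_j}).
\end{equation}
Let $\gamma(c)$ denote the element $(a^{N_1(c)},a^{N_2(c)})$ of $\Gamma$, and also the word for it made of $[N_1(c)]$ and $[N_2(c)]$. The word $\gamma(o)$ is empty, and by (\ref{binary}),
\begin{equation}\label{size}
\|\gamma(c)\|=O(|c|+1),\qquad |c|=O(|\gamma(c)|_\Gamma+1).
\end{equation}

Let $F$ be the free group on $\Theta$. Define homomorphisms $\lambda,\mu\colon F\to\Gamma$ by
$$\lambda(\theta)=(r_\theta,\,r_\theta),\qquad \mu(\theta)=(a^{-p_{\theta1}}r_\theta a^{p'_{\theta1}},\ a^{-p_{\theta2}}r_\theta a^{p'_{\theta2}}),$$
and put $P=\lambda(F)$ and $Q=\mu(F)$. Projecting to $\Gamma_1$ and killing $a$ and $b$ gives a left inverse of both $\lambda$ and $\mu$. So they are injective, and
\begin{equation}\label{retract}
\|\sigma\|\le|\lambda(\sigma)|_\Gamma,\qquad \|\sigma\|\le|\mu(\sigma)|_\Gamma\qquad\text{for reduced }\sigma\in F.
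\end{equation}
The relations give $\lambda(\theta)^{-1}\gamma(c)\mu(\theta)=\gamma(c\circ\theta)$ whenever $\theta\in\Theta^{\pm1}$ applies to $c$. Hence, if $\tau$ is the history of a path from $o$ to $c$, then
\begin{equation}\label{simul}
\lambda(\tau)^{-1}\mu(\tau)=\gamma(c).
\end{equation}
The next lemma is a converse.

\begin{lemma}\label{corner}
Let $\sigma_1,\sigma_2\in F$ be reduced words and $g=\lambda(\sigma_1)^{-1}\mu(\sigma_2)$. Then $\sigma_1\equiv\tau\tau_1$ and $\sigma_2\equiv\tau\tau_2$, where $\tau$ is the history of a path from $o$ to a vertex $c$, and
$$\|\tau_1\|+\|\tau_2\|\le|g|_\Gamma,\qquad |c|=O(|g|_\Gamma+1).$$
In particular, every element of $P\cap Q$ equals $\mu(\tau)$ for the history $\tau$ of a closed path at $o$.
\end{lemma}

\begin{proof}
Let $\tau$ be the longest common prefix of $\sigma_1$ and $\sigma_2$ that is the history of a path starting at $o$. By (\ref{simul}),
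$$g=\lambda(\tau_1)^{-1}\gamma(c)\mu(\tau_2).$$
Write each coordinate of this product in terms of $a$ and the letters $r_\theta$. Since $\tau_1$ and $\tau_2$ are reduced, a pinch can occur only in the middle, and only if they begin with the same letter $\theta^{\pm1}$. The middle of the $j$th coordinate is then
$$r_\theta^{-1}a^{N_j(c)-p_{\theta j}}r_\theta\qquad\text{or}\qquad r_\theta\, a^{N_j(c)-p'_{\theta j}}r_\theta^{-1},$$
according to the sign. If this were a pinch for both $j$, then $\theta^{\pm1}$ would apply to $c$, contrary to the choice of $\tau$.

So one coordinate is pinch-free, and every word for $g$ has at least $\|\tau_1\|+\|\tau_2\|$ stable letters. It follows that $|\gamma(c)|_\Gamma=O(|g|_\Gamma)$, and (\ref{size}) bounds $|c|$. If $g=1$, then $\tau_1$ and $\tau_2$ are empty and $\gamma(c)=1$, so $c\equiv o$.
\end{proof}

\subsection{Construction of the embedding}

Let $K$ be the HNN extension of $\Gamma$ with stable letters $t$ and $k$ centralizing $P$ and $Q$, respectively:
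$$K=\langle\,\Gamma,\ t,\ k\mid t\lambda(\theta)=\lambda(\theta)t,\ \ k\mu(\theta)=\mu(\theta)k\quad(\theta\in\Theta)\,\rangle .$$
For $\alpha\in P$ put $\hat\alpha=(kt)^{-1}\alpha\,(kt)$. We write $\hat P$ and $\hat\lambda$ accordingly. Let $L$ be the subgroup of $K$ generated by $Q$ and $\hat P$.

\begin{lemma}\label{double}
Every element of $L$ can be written as
\begin{equation}\label{form}
\beta_0\,\hat\alpha_1\,\beta_1\cdots\hat\alpha_n\,\beta_n\qquad(\alpha_i\in P,\ \beta_i\in Q),
\end{equation}
in such a way that the product has no $t$- or $k$-pinches when the hats are expanded. There are homomorphisms $\phi\colon L\to H$ and $\xi\colon L\to\Z$, trivial on $\hat P$, such that $\phi(\mu(\theta))=\psi(\theta)$ and $\xi(\mu(\theta))=\chi(\theta)$ for all $\theta\in\Theta$.
\end{lemma}

\begin{proof}
Elements of $P\cap Q$ commute with $kt$, so the amalgam $Q*_{P\cap Q}\hat P$ maps onto $L$. Each element of the amalgam has the form (\ref{form}) with all $\alpha_i\notin Q$, and with $\beta_i\notin P$ for $0<i<n$. The only candidates for pinches are $k^{-1}\alpha_ik$ and $t\beta_it^{-1}$, and these conditions exclude them. By Britton's lemma, $L$ is isomorphic to the amalgam.

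The formulas for $\phi$ and $\xi$ define homomorphisms on the free group $Q$. They vanish on $P\cap Q$ by Lemmas \ref{corner} and \ref{graph}(1), so they extend to $L$ trivially on $\hat P$.
\end{proof}

The group $G$ is generated by the generators of $K$, the set $A$, and one more letter $s$. Its defining relations are those of $K$, the relations saying that $A$ commutes with the generators of $K$, and
\begin{equation}\label{srel}
s^{-1}\hat\lambda(\theta)s=\hat\lambda(\theta),\qquad s^{-1}\mu(\theta)s=\mu(\theta)\psi(\theta)\qquad(\theta\in\Theta).
\end{equation}
This presentation is finite.

\begin{lemma}\label{rope}
The group $G$ is the HNN extension of $K\times H$ in which $s^{-1}(l,1)s=(l,\phi(l))$ for all $l\in L$. In particular, $H$ embeds in $G$.
\end{lemma}

\begin{proof}
It suffices to derive the relations of $H$ in $G$. Let $u=1$ in $H$. By Lemma \ref{graph}(3), $u$ labels a closed path at $o$, with history $\tau$ say. By (\ref{simul}), $\mu(\tau)=\lambda(\tau)\in P\cap Q$, so $\mu(\tau)=\hat\lambda(\tau)$. Conjugating this equality by $s$ gives $\mu(\tau)u=\hat\lambda(\tau)$. Hence $u=1$ in $G$.
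\end{proof}

\section{Comparison of lengths}

For a vertex $c$ of $\C$, define the word
$$Y_c\equiv(kt)^{-1}\,\gamma(c)\,k\,\gamma(c)^{-1}\,t\,\gamma(c).$$
By (\ref{size}), its length is comparable to $|c|+1$. Let $\tau$ be the history of a path from $o$ to $c$. Substitute (\ref{simul}) in $Y_c$, and use that $k$ commutes with $\mu(\tau)$ and $t$ with $\lambda(\tau)$. This gives
\begin{equation}\label{Y}
Y_c=\hat\lambda(\tau)^{-1}\mu(\tau)\qquad\text{in }K.
\end{equation}
Thus $Y_c$ is a short word for an element of $L$ that records a whole computation. The next lemma shows that these words account for all the distortion of $L$.

\begin{lemma}\label{factor}
Every $l\in L$ is represented by a product of words $\hat\lambda(\theta)^{\pm1}$, $\mu(\theta)^{\pm1}$ and $Y_c^{\pm1}$, where $\theta\in\Theta$ and $c\in\C$, of total length $O(|l|_K)$. Moreover, $|\phi(l)|_H=O(|l|_K)$.
\end{lemma}

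\begin{proof}
Write $l$ in the pinch-free form (\ref{form}), and let $V$ be a shortest word for $l$ in $K$. Then $V$ has no pinches either, because the two stable letters of a pinch could simply be deleted.

Apply Britton's lemma repeatedly to the product of $V^{-1}$ and (\ref{form}). It shows that the $\Gamma$-syllables of $V$ arise from those of (\ref{form}) by replacing each letter $t^{\pm1}$ with some $\pi t^{\pm1}\pi^{-1}$, $\pi\in P$, and each letter $k^{\pm1}$ with some $\kappa k^{\pm1}\kappa^{-1}$, $\kappa\in Q$. Let $\pi_i$ and $\kappa_i$ be the elements used at the $i$th occurrence of $(kt)^{\pm1}$, where $1\le i\le2n$. Put $g_i=\pi_i^{-1}\kappa_i$. Then the successive syllables of $V$ represent
\begin{equation}\label{syll}
\beta_0\pi_1,\quad g_1,\quad \kappa_1^{-1}\alpha_1\kappa_2,\quad g_2^{-1},\quad \pi_2^{-1}\beta_1\pi_3,\quad g_3,\quad\dots,\quad g_{2n}^{-1},\quad \pi_{2n}^{-1}\beta_n .
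\end{equation}
The sum of their lengths in $\Gamma$, plus $4n$, is at most $|l|_K$.

Put $Z_i=\hat\pi_i^{-1}\kappa_i$. Regrouping (\ref{form}) gives
$$l=(\beta_0\kappa_1)\;Z_1^{-1}\;(\hat\pi_1^{-1}\hat\alpha_1\hat\pi_2)\;Z_2\;(\kappa_2^{-1}\beta_1\kappa_3)\;Z_3^{-1}\cdots Z_{2n}\;(\kappa_{2n}^{-1}\beta_n).$$
The factors in parentheses lie alternately in $Q$ and $\hat P$. With the hats removed, each is a product of at most three consecutive terms of (\ref{syll}):
\begin{gather*}
\beta_0\kappa_1=(\beta_0\pi_1)\,g_1,\qquad
\pi_1^{-1}\alpha_1\pi_2=g_1\,(\kappa_1^{-1}\alpha_1\kappa_2)\,g_2^{-1},\\
\kappa_2^{-1}\beta_1\kappa_3=g_2^{-1}(\pi_2^{-1}\beta_1\pi_3)\,g_3,
\end{gather*}
and so on. By (\ref{retract}), all of them together can be written with at most $2|l|_K$ factors $\mu(\theta)^{\pm1}$ and $\hat\lambda(\theta)^{\pm1}$. This includes the case $n=0$.

It remains to treat $Z_i$. Apply Lemma \ref{corner} to $g_i=\pi_i^{-1}\kappa_i$. Together with (\ref{Y}), it gives
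$$Z_i=\hat\lambda(\tau_1)^{-1}\,Y_c\,\mu(\tau_2),\qquad \|\tau_1\|+\|\tau_2\|+|c|=O(|g_i|_\Gamma+1).$$
Summing over $i$ proves the first assertion.

By (\ref{Y}), $\phi(Y_c)$ is represented by the label of any path from $o$ to $c$. So $|\phi(Y_c)|_H\le|c|=O(\|Y_c\|)$ by Lemma \ref{graph}(2), and the second assertion follows from the first.
\end{proof}

\section{Spaces of words}

\subsection{Spaces in HNN extensions}

The \emph{cost} of a true relation $U=U'$ is $\spa(UU'^{-1})$. We say that the cost is \emph{linear} in a family of relations if it is $O(\|U\|+\|U'\|)$. Inverting or cyclically shifting a word does not change its space. So a relation has the same cost in both directions, and letters may be carried from one side to the other.

\begin{lemma}\label{subst}
Suppose that $W$ is taken to the empty word through words of length at most $n$, by cyclic shifts and by applications to subwords of relations of cost at most $S$. Then $\spa(W)\le S+3n$.
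\end{lemma}

\begin{proof}
To pass from $W_1UW_2$ to $W_1U'W_2$, insert $U'^{-1}U'$ after $U$. Shift cyclically and cut, to get the pair $(UU'^{-1},\ U'W_2W_1)$. Eliminate the first word and shift the second one back.
\end{proof}

The number of steps plays no role in this lemma. We use it below without further mention.

\begin{lemma}\label{hnn}
Let a finitely presented group $E$ be a multiple HNN extension, and let its generators consist of the stable letters and of generators of the base group. Let $\U$ be a set of words representing elements of the base group. Assume that $\U$ contains all words in the base generators and is closed under concatenation. Let $S$ be a non-decreasing function, and suppose that
\begin{enumerate}
\item[(i)] every element $g$ of an associated subgroup is represented by a word of $\U$ of length $O(|g|_E)$;
\item[(ii)] every true relation $U=U'$ or $s^{-1}Us=U'$, where $U,U'\in\U$ and $s$ is a stable letter, costs at most $S(\|U\|+\|U'\|)$.
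\end{enumerate}
Then $S_E\preceq S$.
\end{lemma}

\begin{proof}
Let $W=1$ in $E$ and $\|W\|=n$. We transform $W$ so that it always consists of surviving letters of $W$ and of \emph{blocks}. A block is a word of $\U$ that stands in place of a subword $W'$ of $W$, represents the same element, and has length at most $C\|W'\|$. Here $C\ge1$ is the constant from (i). Thus the current word never has length more than $Cn$.

Suppose that some stable letters of $W$ survive. Regarding the blocks as elements of the base group, Britton's lemma gives a pinch $s^{\mp1}Us^{\pm1}$ bounded by surviving letters, with $U\in\U$. This pinch represents an element of an associated subgroup, and it stands in place of a subword of $W$ with the same value. By (i), it can be replaced with a single block. By (ii), the replacement costs at most $S(2Cn)$.

When no stable letters of $W$ survive, the word lies in $\U$, and (ii) applies with $U'$ empty. Hence $\spa(W)\le S(2Cn)+3Cn$.
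\end{proof}

For the groups $\Gamma_j$, the next lemma is in line with the known linear bound on the filling length of asynchronously combable groups (see \cite{Ril}). We give a direct proof.

\begin{lemma}\label{linear}
The groups $\Gamma_1$, $\Gamma_2$, $\Gamma$ and $K$ have linear space functions.
\end{lemma}

\begin{proof}
We start with $\Gamma_j$ and the relation $[N]a=[N+1]$, where $N\ge0$. For even $N$ the two sides are freely equal. For $N=2N'+1$, replace $[N]a\equiv b^{-1}[N']ba^2$ by $b^{-1}[N']ab$, and continue in the same way with the subword $[N']a$. The word does not grow while the carry propagates, so the cost is linear. Reversing this relation and interchanging $a$ with $a^{-1}$, we see that $[N]a^{\pm1}=[N\pm1]$ has linear cost for all integers $N$.

Now let $r^{-1}a^dr=a^{d'}$ be any defining relation of $\Gamma_j$, including the one with $r=b$. The relations
$$[N][z]=[N+z],\qquad r^{-1}[dz]\,r=[d'z]$$
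also have linear cost, because we can count $z$ down to zero. For $z>0$, one step of the count is
\begin{align*}
[N][z][N+z]^{-1}&\ \to\ [N][z-1]\,aa^{-1}\,[N+z-1]^{-1},\\
r^{-1}[dz]\,r\,[d'z]^{-1}&\ \to\ r^{-1}[d(z-1)]\,a^d\,r\,a^{-d'}\,[d'(z-1)]^{-1},
\end{align*}
followed by deleting $aa^{-1}$, or by replacing $a^dra^{-d'}$ with $r$. The case $z<0$ is symmetric. The integers that occur have $O(n)$ binary digits, where $n$ is the length of the original relation.

Let $\U$ consist of the products of letters $a^{\pm1}$ and words $[N]$. Adding from left to right turns any $U\in\U$ into a single word $[N]$. This has linear cost, since all partial sums have absolute value at most $2^{\|U\|}$. So condition (ii) of Lemma \ref{hnn} holds with a linear function $S$, and condition (i) is (\ref{binary}). This settles $\Gamma_j$.

In $\Gamma$, move the letters of $\Gamma_1$ to the left and treat the two factors in turn.

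For $K$, let $\U$ be the set of words in the generators of $\Gamma$. Killing $t$ and $k$ retracts $K$ onto $\Gamma$, which gives (i). Relations $U=U'$ have linear cost by the above. If $t^{-1}Ut=U'$, then $U$ represents an element of $P$. By (\ref{retract}), we may replace $U$, at linear cost, with a product of at most $\|U\|$ words $\lambda(\theta)^{\pm1}$. Then we move $t$ across these factors and cancel it, which leaves a relation of $\Gamma$ of length $O(\|U\|+\|U'\|)$. The letter $k$ is treated in the same way. So (ii) holds with a linear $S$.
\end{proof}

\subsection{Spaces of words in $G$}

Costs now refer to the finite presentation of $G$. It contains the presentation of $K$, so the relations of $K$ still have linear cost.

\begin{lemma}\label{sweep}
Suppose that a path from $o$ to $c$ has space at most $n$, and that its label $h$ has length at most $n$. Then the relation $s^{-1}Y_cs=Y_ch$ holds in $G$ and costs $O(n+1)$.
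\end{lemma}

\begin{proof}
Put $R(c,h)\equiv s^{-1}Y_c\,s\,h^{-1}Y_c^{-1}$. Let the last edge of the path lead from $c'$ to $c$ by a command $\theta\in\Theta^{\pm1}$, so that $h\equiv h'\psi(\theta)$. By (\ref{Y}), we have $Y_c=\hat\lambda(\theta)^{-1}Y_{c'}\mu(\theta)$ in $K$. This relation costs $O(n+1)$ by Lemma \ref{linear}. Applying it twice turns $R(c,h)$ into
$$s^{-1}\hat\lambda(\theta)^{-1}\,Y_{c'}\,\mu(\theta)\,s\,\psi(\theta)^{-1}h'^{-1}\mu(\theta)^{-1}\,Y_{c'}^{-1}\,\hat\lambda(\theta).$$
Relations (\ref{srel}) and the commutation of $A$ with $K$ turn this into
$$\hat\lambda(\theta)^{-1}R(c',h')\,\hat\lambda(\theta).$$
A cyclic shift and free cancellation leave $R(c',h')$.

Continue backwards along the path. All words that appear have length $O(n+1)$. We end at $R(o,1)$, which is freely trivial because $Y_o\equiv(kt)^{-1}kt$.
\end{proof}

\begin{lemma}\label{upper}
$S_G\preceq\bar f$.
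\end{lemma}

\begin{proof}
We apply Lemma \ref{hnn} to the HNN extension of Lemma \ref{rope}. Let $\U$ be the set of words in the generators of $K\times H$.

An element $g$ of an associated subgroup is $(l,1)$ or $(l,\phi(l))$ with $l\in L$. Killing $A$ and $s$ retracts $G$ onto $K$, so $|l|_K\le|g|_G$. By Lemma \ref{factor}, also $|\phi(l)|_H=O(|g|_G)$. This is condition (i).

Let $u$ be a word over $A^{\pm1}$ that is trivial in $H$. The word $R(o,u)$ is freely equal to $u^{-1}$. So Lemmas \ref{graph}(3) and \ref{sweep} give $\spa(u)=O(\bar f(\|u\|))$. A trivial word of $\U$ can be sorted into a trivial word of $K$ followed by a trivial word of $H$. Hence every true relation $U=U'$ of length $n$ with $U,U'\in\U$ costs $O(\bar f(n))$.

Finally, consider a true relation $s^{-1}Us=U'$ with $\|U\|+\|U'\|=n$. By Britton's lemma, $U$ represents $(l,1)$ for some $l\in L$, and $|l|_K\le n$. Using the previous paragraph, replace $U$ by the product $V_1\cdots V_j$ of length $O(n)$ given by Lemma \ref{factor}.

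Each factor satisfies a relation $s^{-1}V_is=V_i'$ of cost $O(\bar f(Cn))$, where $V_i'\in\U$ has length $O(\|V_i\|)$. For $\hat\lambda(\theta)^{\pm1}$ and $\mu(\theta)^{\pm1}$ this is (\ref{srel}). For $Y_c^{\pm1}$ it follows from Lemmas \ref{graph}(2) and \ref{sweep}. Move $s^{-1}$ across the factors one at a time, and cancel it with $s$. What remains is the relation $V_1'\cdots V_j'=U'$ between words of $\U$, of length $O(n)$. Thus (ii) holds with $S(n)=C\bar f(Cn)$.
\end{proof}

\begin{lemma}\label{lower}
$f\preceq S_G$.
\end{lemma}

\begin{proof}
Let $\zeta$ generate an infinite cyclic group. Let $\tilde G$ be the HNN extension of $K\times H\times\langle\zeta\rangle$ in which
$$s^{-1}(l,1,\zeta^i)s=(l,\phi(l),\zeta^{i+\xi(l)})\qquad(l\in L,\ i\in\Z).$$
The element $\zeta$ is central in $\tilde G$ and has infinite order. Every defining relator of $G$ equals $1$ or $\zeta^{\pm1}$ in $\tilde G$. So a word $w$ that is trivial in $G$ equals $\zeta^{\omega(w)}$ in $\tilde G$ for a unique integer $\omega(w)$.

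Suppose that $M_2$ accepts $u$. Let $c\equiv\lm\,u\ell_2\rk$, and let $\tau$ be the history of the path from Lemma \ref{graph}(4). Its label is empty, so by (\ref{Y}) the word $w\equiv s^{-1}Y_csY_c^{-1}$ is trivial in $G$, and
$$|\omega(w)|=|\chi(\tau)|\ge2^{\spa_2(u)},\qquad \|w\|=O(\|u\|+1).$$

Take a rewriting of $(w)$ to the empty tuple with space $S=\spa(w)$. Reading it backwards, we see that every word in it is trivial in $G$. The sum of $\omega$ over the words of a tuple changes by at most $1$ at each step, and it passes from $\omega(w)$ to $0$. So it takes at least $2^{\spa_2(u)}$ distinct values. On the other hand, this sum depends only on the non-empty words of the tuple, and there are at most $C^S$ tuples of non-empty words of total length at most $S$. Hence $\spa_2(u)=O(S)$. Taking the maximum over $\|u\|\le n$ gives $f(n)=O(S_G(Cn))$ for $n\ge1$.
\end{proof}

\subsection{Proofs of the main statements}

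\noindent\textbf{Proof of Theorems \ref{main} and \ref{general}.} The group $G$ is finitely presented, and it contains $H$ by Lemma \ref{rope}. Lemmas \ref{upper} and \ref{lower} give $f\preceq S_G\preceq\bar f\preceq f$. This proves Theorem \ref{general}, and Theorem \ref{main} is the case $M_1=M_2$. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{pspace}.} One direction is Theorem \ref{main}. Conversely, let $H$ be a finitely generated subgroup of a finitely presented group $G$ with polynomially bounded $S_G$. A non-deterministic machine can translate a word of $H$ into the generators of $G$ and guess a rewriting of it in polynomial space. By Savitch's theorem $NPSPACE=PSPACE$ \cite{Sav}, the word problem of $H$ is in $PSPACE$. \qed

\medskip

\noindent\textbf{Proof of Corollary \ref{realiz}.} Apply Theorem \ref{general} to the trivial group $H$. \qed

\end{document}
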